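\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Exceptional Points of Non-Symmetric Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the real eigenvalues of multiplicity $k$ in a $(k-1)$-parameter family of $n$-by-$n$ real Ginibre matrices. For every fixed $k$, we show that their expected number is $c_kn^{k/2}(1+o(1))$, and that their limiting density is a power of the semicircle. The case $k=2$ is the problem of counting the real level crossings of a real Ginibre pencil, solved by Gr\o sfjeld, Shapiro and Zarembo for $n=2$. We find that the square root $\sqrt{n(n-1)}$ of the number of complex crossings gives the correct asymptotics, although it is not the exact mean. We also evaluate $c_3$, and obtain the limit law for the sensitivity of these eigenvalues to perturbations. The proof expresses the count as a weighted absolute moment of a characteristic polynomial, which a change of variables turns into an integral whose dimension does not depend on $n$.
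\end{abstract}

\section{Introduction}

When a non-symmetric matrix moves in a family, its eigenvalues sometimes collide. Typically the eigenvectors collide as well, leaving a Jordan block. These exceptional points limit the range of perturbation theory \cite{Kato}, and are a central object in non-Hermitian physics, where a block of size $k$ turns a perturbation of size $\epsilon$ into a response of size $\epsilon^{1/k}$.

Real matrices are special here, since a real eigenvalue of multiplicity $k$ imposes only $k-1$ conditions \cite{Arnold}. For this reason exceptional points of order $k$ occur stably in $\mathcal{PT}$-symmetric systems with $k-1$ parameters \cite{DYH,MB,SB}. This dimension count does not say how many of them to expect. The number of complex solutions is given by B\'ezout's theorem, but the number of real ones varies from one family to another.

The purpose of this paper is to find the expected number, for every $k$, in families of real Ginibre matrices. For $k=1$ this is the theorem of Edelman, Kostlan and Shub \cite{EKS} that a real Ginibre matrix has about $\sqrt{2n/\pi}$ real eigenvalues. For $k=2$ it is the problem of real level crossings studied in \cite{SZ,GSZ}, where the answer was obtained for $2$-by-$2$ matrices. We are not aware of an earlier count for any $k\ge3$.

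\subsection{Result}

Fix $2\le k\le n$, and let $A_1,\dots,A_k$ be independent $n$-by-$n$ matrices with i.i.d.\ standard real Gaussian entries. Put
\[A(t)=t_1A_1+\dots+t_kA_k,\qquad t\in S^{k-1}.\]
A \emph{real exceptional point of order $k$} is a pair $(t,x)\in S^{k-1}\times\R$ such that $x$ is an eigenvalue of $A(t)$ of algebraic multiplicity at least $k$. Almost surely, each of these has a single Jordan block of size exactly $k$. We count $(t,x)$ and $(-t,-x)$ as one point, and write $\cN_{n,k}$ for the resulting number. The mean density $\rho_{n,k}$ is defined by
\[\frac12\,\E\sum_{(t,x)}f(x)=\int_\R f(x)\rho_{n,k}(x)\,dx.\]
The defining equations $\partial_x^j\det(x-A(t))=0$, $0\le j<k$, have B\'ezout number $n(n-1)\cdots(n-k+1)\sim n^k$.

Our constants are expressed through a pair of random $k$-by-$k$ matrices. For positive definite $R$ and $\Psi$, let
\[w(R;\Psi)=\frac{(\det\Psi)^k}{2^{k^2}\Gamma_k(k)}(\det R)^{-(3k+1)/2}e^{-\frac12\Tr(\Psi R^{-1})}\]
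be the inverse Wishart density with $2k$ degrees of freedom, where $\Gamma_k(a)=\pi^{k(k-1)/4}\prod_{j=0}^{k-1}\Gamma(a-j/2)$. Let $U$ be strictly upper triangular with i.i.d.\ standard Gaussian entries above the diagonal. Given $U$, let $R$ have density
\begin{equation}\label{eq:law}
R\mapsto w(R;I+URU^T).
\end{equation}
Although $R$ appears in its own scale matrix, this is a probability density (Lemma \ref{lem:law}). Finally, define
\begin{gather*}
\cG(U,R)=\det\left[\Tr\left(U^iR(U^j)^T\right)\right]_{1\le i,j\le k-1},\\
\kappa_{n,k}=k(2\pi)^{(k-1)/2}\prod_{i=n-k+1}^n\frac1{2^{i/2}\Gamma(i/2)}.
\end{gather*}

\begin{theorem}\label{thm:main}
Fix $k\ge2$. The constant $d_k=\kappa_{k,k}\,\E\sqrt{\cG(U,R)}$ is positive and finite, and as $n\to\infty$,
\[n^{-(k-1)/2}\rho_{n,k}(\sqrt n\,u)\longrightarrow d_k(1-u^2)_+^{(k-1)/2},\]
both pointwise and in $L^1(\R)$. In particular,
\[\E\,\cN_{n,k}=c_kn^{k/2}(1+o(1)),\qquad c_k=\frac{\sqrt\pi\,\Gamma\left(\frac{k+1}2\right)}{\Gamma\left(\frac k2+1\right)}\,d_k.\]
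The first two constants are $c_2=1$ and $c_3=3/\sqrt{2\pi}$.
\end{theorem}

So for every order, the mean number of real exceptional points is comparable to the square root of the B\'ezout number. An exact formula at finite $n$ is given in Proposition \ref{prop:exact}.

When $k=2$, the variable $\cN_{n,2}$ is the number of real level crossings of the pencil $A_1+\lambda A_2$, that is, of real zeros of its discriminant. (A non-real double eigenvalue has codimension two, and almost surely does not occur for real $\lambda$.) The discriminant has degree $n(n-1)$, and it is shown in \cite{GSZ} that $\E\,\cN_{2,2}=\sqrt2$. This suggests the exact law $\E\,\cN_{n,2}=\sqrt{n(n-1)}$, a guess which we believe goes back to the numerical experiments in \cite{GSZ}. It holds asymptotically, but not exactly.

\begin{theorem}\label{thm:cross}
The expected number of real level crossings of a real Ginibre pencil is $n(1+o(1))$. After division by $\sqrt n$, the colliding eigenvalues have limiting mean distribution $\frac2\pi\sqrt{1-u^2}\,du$ on $[-1,1]$. For $n=3$ we have
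\[\E\,\cN_{3,2}=\frac{\sqrt6}\pi\left(\sqrt2+3\arcsin\frac1{\sqrt3}\right)=2.542\ldots>\sqrt6.\]
\end{theorem}

Next we describe the sensitivity of these points. Let $\Pi$ be the spectral projection of $A(t)$ at $x$, and let $N=(A(t)-x)\Pi$ be the nilpotent part. Under a perturbation $\epsilon E$, the eigenvalue moves to leading order by the $k$-th roots of $\epsilon\Tr(N^{k-1}E)$. The Frobenius norm $\xi=\|N^{k-1}\|$ is called the spectral response strength \cite{Wiersig1,Wiersig2}. Put
\[\zeta(U,R)=|U_{12}U_{23}\cdots U_{k-1,k}|\sqrt{R_{kk}}.\]

\begin{theorem}\label{thm:response}
Fix $k\ge2$ and a bounded continuous function $f$ on $\R^2$. Then
\[\frac1{2n^{k/2}}\E\sum_{(t,x)}f\left(\frac x{\sqrt n},\frac\xi{\sqrt n}\right)\longrightarrow\kappa_{k,k}\int_{-1}^1(1-u^2)^{\frac{k-1}2}\,\E\left[\sqrt\cG\,f\left(u,\sqrt{1-u^2}\,\zeta\right)\right]du,\]
where $\cG=\cG(U,R)$ and $\zeta=\zeta(U,R)$. In particular, for $k=2$ and $s>0$, the mean number of real level crossings with $x^2<n$ and $\xi>s\sqrt{n-x^2}$ is asymptotic to $n/(1+s^2)$.
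\end{theorem}

Non-linear families differ only by a geometric factor.

\begin{corr}\label{cor:family}
Let $T$ be a compact $(k-1)$-dimensional manifold, and let $\phi:T\to S^{d-1}$ be a smooth immersion with induced volume $V$. Let $A_1,\dots,A_d$ be independent real Ginibre matrices. Then the expected number of pairs $(t,x)\in T\times\R$ for which $x$ is a $k$-fold eigenvalue of $\sum_j\phi_j(t)A_j$ is
\[\frac{2V}{\vol(S^{k-1})}\,\E\,\cN_{n,k}.\]
\end{corr}

For example, the family $A_1\cos\theta_1+A_2\sin\theta_1+A_3\cos\theta_2+A_4\sin\theta_2$ on the two-dimensional torus has on average $3\sqrt{\pi/2}\,n^{3/2}(1+o(1))$ real exceptional points of order three.

All of these results concern means. We do not prove that $\cN_{n,k}$ concentrates, and for $k\ge4$ we have not evaluated $c_k$ in closed form.

\subsection{Related Results}

Level crossings of random pencils were studied by Shapiro and Zarembo \cite{SZ}, and by Gr\o sfjeld, Shapiro and Zarembo \cite{GSZ}. For complex Ginibre pencils, the mean distribution of the crossings is exactly uniform on the Riemann sphere. For real Ginibre pencils some crossings lie on the real line, and their exact results concern $n=2$. Shapiro \cite{Shapiro} recently reduced asymptotic uniformity for real pencils to a condition on logarithmic energies. Under that condition the number of real crossings is $o(n^2)$, but the method does not give its order.

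For symmetric and Hermitian matrices, densities of degeneracies were computed by Wilkinson and Austin \cite{WA}. Breiding, Kozhasov and Lerario \cite{BKL} found the exact volume of the set of real symmetric matrices with a repeated eigenvalue. Our $\E\,\cN_{n,k}$ is likewise a normalized volume, namely that of the real matrices with a $k$-fold real eigenvalue. The non-symmetric problem is harder because the normal space involves left and right eigenvectors, whose overlaps have heavy tails.

For a simple real eigenvalue, the joint law of the eigenvalue and its overlap was found by Fyodorov \cite{Fyodorov}. Proposition \ref{prop:exact} gives a counterpart for a Jordan block. Numerical distributions of the response strength, for matrices constructed to have an exceptional point, appear in \cite{Wiersig1}.

\subsection{Method}

The partial Schur decomposition of \cite{EKS} writes the density of $k$ real eigenvalues as their Vandermonde determinant times an average of $k$ absolute characteristic polynomials (see also \cite{TZ}). Dividing by the Vandermonde determinant and merging the points produces the $k$-th absolute moment, as in Kivimae \cite{Kivimae}. We use this confluent limit inside the Kac--Rice formula. In coordinates given by power sums of the eigenvalues the Vandermonde determinant cancels, leaving $|\det|^k$ times the Gram volume of $N,\dots,N^{k-1}$.

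This weight is singular and correlated with the determinant, so moment asymptotics do not suffice. However, it depends only on the triangular block and on the solution of a Sylvester equation. Taking that solution as a variable of integration contributes a second factor $|\det|^k$. The resulting moment is even for every $k$, and a known duality reduces it to a $k$-fold integral. The remaining work is to dominate the integrand uniformly, including at the spectral edge.

In Section \ref{sec:formula} we derive the exact formula. In Section \ref{sec:proof} we prove the main results, assuming the domination estimate, which is established in Section \ref{sec:bound}. Appendix \ref{sec:const} treats the law \eqref{eq:law} and evaluates the constants.

\section{Exceptional Points and Characteristic Polynomials}\label{sec:formula}

Throughout, $\|\cdot\|$ is the Frobenius norm, $\Delta$ is the Vandermonde determinant, $\varphi$ is the standard Gaussian density on $\R^{n\times n}$, and $m=n-k$.

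Let $\cV$ be the set of real matrices having a real eigenvalue $x$ of multiplicity exactly $k$, with a single Jordan block, and with all other eigenvalues simple. Fix $A_0\in\cV$, with multiple eigenvalue $x_0$. Choose $\epsilon>0$ and a neighborhood $\mathcal O$ of $A_0$ consisting of non-derogatory matrices which have $k$ eigenvalues $\lambda_1,\dots,\lambda_k$ within $\epsilon/2$ of $x_0$, and whose other eigenvalues are simple and farther than $2\epsilon$ from $x_0$. The functions
\[\bar\lambda=\frac1k\sum_{i=1}^k\lambda_i,\qquad s_j=\frac1j\sum_{i=1}^k(\lambda_i-\bar\lambda)^j\quad(2\le j\le k)\]
are real analytic on $\mathcal O$, and $\cV\cap\mathcal O=\{s=0\}$. At a point of $\cV$, the Riesz integral formula gives
\begin{equation}\label{eq:ds}
ds_j(E)=\Tr(N^{j-1}E).
\end{equation}
The variation of $\bar\lambda$ does not contribute here, since all $\lambda_i$ equal $\bar\lambda$. The matrices $N,\dots,N^{k-1}$ are linearly independent, so $\cV$ is a submanifold of codimension $k-1$. We shrink $\mathcal O$ so that $s$ is a submersion on it.

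The matrices outside $\cV$ with a real eigenvalue of multiplicity at least $k$ form a semialgebraic set of codimension at least $k$. Indeed, the matrices with a given characteristic polynomial form finitely many conjugacy classes, of dimension $n^2-n$ for the non-derogatory class and of smaller dimension otherwise. The polynomials with a $k$-fold real root depend on $n-k+1$ parameters, and a further coincidence of roots removes at least one. By parametric transversality, our families almost surely miss this set and meet $\cV$ transversally.

Now consider a family as in Corollary \ref{cor:family}. For each $t$, the matrix $A(t)$ and its derivatives along an orthonormal frame are independent Ginibre matrices. The components of the derivatives normal to $\cV$ thus form a $(k-1)$-by-$(k-1)$ Ginibre matrix $G_{k-1}$. The Kac--Rice formula for preimages of submanifolds \cite{Stecconi} gives, for measurable $F\ge0$,
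\begin{equation}\label{eq:KR}
\E\sum_{t:A(t)\in\cV}F(A(t))=V\;\E|\det G_{k-1}|\int_\cV F\varphi\,d\vol.
\end{equation}
This proves Corollary \ref{cor:family}. It also shows that $\E\,\cN_{n,k}<\infty$, since $\cV$ is a semialgebraic cone and bounded semialgebraic sets have finite volume.

We next relate the right-hand side of \eqref{eq:KR} to the characteristic polynomial of a smaller matrix.

\begin{lem}\label{lem:KR}
Let $U$ be as in the introduction, and let $W\in\R^{k\times m}$ and $B\in\R^{m\times m}$ be standard Gaussian matrices, all three independent. For $x\in\R$ put $B_x=B-xI$, and define $X$ and $P$ by
\[UX-XB_x=W,\qquad P=(I+XX^T)^{-1}.\]
Then for measurable $f\ge0$,
\begin{equation}\label{eq:first}
\frac12\E\sum_{(t,x)}f(x,\xi)=\kappa_{n,k}\int_\R e^{-kx^2/2}\,\E\left[|\det B_x|^k\sqrt{\cG(U,P^{-1})}\,f\big(x,\zeta(U,P^{-1})\big)\right]dx.
\end{equation}
\end{lem}

\begin{proof}
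Consider the partial Schur decomposition
\begin{equation}\label{eq:schur}
A=O\begin{pmatrix}\diag(\lambda)+U&W\\0&B\end{pmatrix}O^T,\qquad\lambda\in\R^k,
\end{equation}
where $O$ is orthogonal and is chosen as a function of the flag spanned by its first $k$ columns. Applying the Jacobian of \cite{EKS} for one real eigenvalue $k$ times gives
\[dA=|\Delta(\lambda)|\prod_{i=1}^k|\det(B-\lambda_i)|\;d\lambda\,dU\,dW\,dB\,dO.\]
Here $dO$ has total mass $\prod_{i=n-k+1}^n\pi^{i/2}/\Gamma(i/2)$, and a generic matrix is covered once for each ordered $k$-tuple of distinct real eigenvalues.

Let $g$ be continuous with compact support in $\mathcal O$, and let $J$ be the normal Jacobian of $s$. By the coarea formula, the image of $g\,dA$ under $s$ has the continuous density
\[\Theta(\sigma)=\int_{\{s=\sigma\}}gJ^{-1}\,d\vol.\]
The values $\sigma$ that correspond to real and distinct $\lambda_i$ form an open set with $0$ in its closure. On this set we order $\lambda_1>\dots>\lambda_k$. The Jacobian of $\lambda\mapsto(\bar\lambda,s)$ is $|\Delta(\lambda)|/k$, because $s_j$ is $\frac1j\sum_i\lambda_i^j$ plus a polynomial in lower power sums. So the Vandermonde determinant cancels, and for small $\sigma$ in this set,
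\[\Theta(\sigma)=k\int_{|\bar\lambda-x_0|<\epsilon}g(A)\prod_{i=1}^k|\det(B-\lambda_i)|\;d\bar\lambda\,dU\,dW\,dB\,dO,\]
with $\lambda=\lambda(\bar\lambda,\sigma)$. Let $\sigma\to0$, using dominated convergence. By a partition of unity, we conclude that on $\cV$, parametrized by \eqref{eq:schur} with $\lambda=(x,\dots,x)$,
\begin{equation}\label{eq:vol}
d\vol=kJ\,|\det B_x|^k\,dx\,dU\,dW\,dB\,dO.
\end{equation}

In the basis given by $O$, the projection $\Pi$ has the form $\left(\begin{smallmatrix}I&X\\0&0\end{smallmatrix}\right)$. The condition that it commute with $A$ is $UX-XB_x=W$. Hence
\[N^j=\begin{pmatrix}U^j&U^jX\\0&0\end{pmatrix}\qquad(j\ge1).\]
By \eqref{eq:ds}, $J^2$ is the Gram determinant of $N,\dots,N^{k-1}$, which is $\cG(U,P^{-1})$. Similarly $\xi=\zeta(U,P^{-1})$. It remains to insert \eqref{eq:vol} in \eqref{eq:KR}, and to use
\[\tfrac12\vol(S^{k-1})\,\E|\det G_{k-1}|=(2\pi)^{(k-1)/2},\qquad\|A\|^2=kx^2+\|U\|^2+\|W\|^2+\|B\|^2.\]
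Normalizing the Gaussian densities of $U,W,B$ leaves the factor $\prod_{i=n-k+1}^n(2\pi)^{-i/2}$. Together with the mass of $dO$, this gives $\kappa_{n,k}$.
\end{proof}

We take the integrand in \eqref{eq:first}, with $f=1$, as our version of $\rho_{n,k}(x)$. To evaluate it, we need the following duality. It is known (see \cite{FR,LZ,SS}), and we recall the short proof.

\begin{lem}\label{lem:dual}
Let $G$ be an $m$-by-$m$ real Ginibre matrix, and let $D$ be a fixed real matrix of the same size. Then
\[\E\det(G+D)^{2k}=\frac1{Z_k}\int_{(0,\infty)^k}\Delta(r)^4\prod_{a=1}^ke^{-r_a}\det(r_a+DD^T)\,dr,\]
where $Z_k=\int\Delta(r)^4\prod_ae^{-r_a}\,dr$.
\end{lem}

\begin{proof}
By bi-orthogonal invariance, take $D=\diag(\sigma_i)$. Write the power of the determinant as the Berezin integral of $\exp\big(\sum_{a=1}^{2k}\bar\psi_a^T(G+D)\psi_a\big)$. Averaging over $G$ produces the factor
\[\exp\Big(-\sum_{a<b}(\bar\psi_a^T\bar\psi_b)(\psi_a^T\psi_b)\Big)=\E\exp\Big(\sum_{a<b}\big(Q_{ab}\,\bar\psi_a^T\bar\psi_b-\overline{Q_{ab}}\,\psi_a^T\psi_b\big)\Big),\]
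where $Q$ is antisymmetric with independent standard complex Gaussian entries above the diagonal. The Berezin integral now factorizes over the $m$ coordinates. A unitary change of variables brings $Q$ to the form $\bigoplus_a\sqrt{r_a}\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and the $i$-th factor becomes $\prod_a(r_a+\sigma_i^2)$. The $r_a$ have density proportional to $\Delta(r)^4\prod_ae^{-r_a}$.
\end{proof}

From now on assume $n\ge2k+2$, and put $\nu=n-2k-1\ge1$. Let $y=(y_1,\dots,y_k)$ have the Laguerre density
\begin{equation}\label{eq:y}
\frac{\Delta(y)^4}{Z_kL_{n,k}}\prod_{a=1}^ky_a^{\nu+1}e^{-y_a},\qquad L_{n,k}=\prod_{j=0}^{k-1}\frac{(\nu+1+2j)!}{(2j)!},
\end{equation}
on $(0,\infty)^k$. The normalization is the Laguerre form of Selberg's integral \cite{Forrester}. For $0<P<I$ define
\begin{align}
U'&=P^{1/2}UP^{-1/2},\notag\\
D_1&=(I-P)^{1/2}\,UP^{-1/2}\,(I-P)^{1/2}-xP^{1/2},\label{eq:D1}\\
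\cX&=\frac\nu2\log\det(I-P)-\frac12\left(\|U\|^2+\|U'\|^2-\|P^{1/2}(U+x)\|^2\right),\label{eq:X}\\
\cY&=\E\Big[\mathbf 1_{\{\min_ay_a>x^2\}}\prod_{a=1}^k\det\big(y_a-x^2+D_1D_1^T\big)\Big].\label{eq:Y}
\end{align}

\begin{prop}\label{prop:exact}
Let $K_k=\kappa_{k,k}\big/\big(2^{k^2}\Gamma_k(k)(2\pi)^{k(k-1)/4}\big)$. Then
\[\rho_{n,k}(x)=K_k\iint_{0<P<I}\sqrt{\cG(U,P^{-1})}\,(\det P)^{(k-1)/2}\,e^{\cX}\,\cY\;dP\,dU.\]
The integrand in \eqref{eq:first} for general $f$ is obtained by inserting the factor $f(x,\zeta(U,P^{-1}))$.
\end{prop}

\begin{proof}
Fix $x$ and $U$, and put $M=U+x$. Since $U$ is strictly upper triangular, the linear map $X\mapsto UX-XB_x$ has determinant $\pm(\det B_x)^k$. So for measurable $F\ge0$,
\begin{equation}\label{eq:change}
\E_{W,B}\left[|\det B_x|^kF(P)\right]=\int F(P)\,\E_B\left[(\det B_x)^{2k}e^{-\frac12\|MX-XB\|^2}\right]\frac{dX}{(2\pi)^{km/2}}.
\end{equation}
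The law of $B$ is invariant under orthogonal conjugation, so the inner expectation depends only on $XX^T$. We may therefore take $X=(Y,0)$, with $Y=(P^{-1}-I)^{1/2}$.

Let $(B_{11},B_{12})$ be the first $k$ rows of $B$. Using $YPY=I-P$, we complete the square:
\begin{multline*}
\|B_{11}\|^2+\|B_{12}\|^2+\|MX-XB\|^2\\
=\|P^{-1/2}(B_{11}-PYMY)\|^2+\|P^{-1/2}B_{12}\|^2+\|P^{1/2}MY\|^2.
\end{multline*}
Under the tilted Gaussian law, $B_x$ is thus distributed as
\[\diag(P^{1/2},I)\,(G+D),\qquad D=\diag(D_1,-xI_{m-k}),\]
because $P^{-1/2}(PYMY-x)=D_1$. The inner expectation in \eqref{eq:change} therefore equals
\[(\det P)^{m/2+k}\,e^{-\frac12\|P^{1/2}MY\|^2}\,\E\det(G+D)^{2k}.\]
Since $\Tr U'=0$, we have
\[\|P^{1/2}MY\|^2=kx^2+\|U'\|^2-\|P^{1/2}M\|^2.\]
Lemma \ref{lem:dual}, with $y_a=r_a+x^2$, gives $\E\det(G+D)^{2k}=e^{kx^2}L_{n,k}\cY$.

Finally, the Wishart Jacobian \cite{Muirhead} and the substitution $XX^T=P^{-1}-I$ replace $dX$ by
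\[\frac{\pi^{km/2}}{\Gamma_k(m/2)}\det(I-P)^{\nu/2}(\det P)^{-\nu/2-k-1}\,dP.\]
The powers of $\det P$ add up to $(k-1)/2$, and the factors $e^{\pm kx^2/2}$ and $e^{kx^2}$ cancel in \eqref{eq:first}. After averaging over $U$, we obtain the stated formula with the constant
\[\frac{\kappa_{n,k}L_{n,k}}{2^{km/2}\,\Gamma_k(m/2)\,(2\pi)^{k(k-1)/4}}.\]
By the duplication formula,
\[\prod_{i=n-2k+1}^n\Gamma(i/2)=\pi^{k/2}2^{-k(n-k-1)}\prod_{j=0}^{k-1}(n-2k+2j)!,\]
so this constant does not depend on $n\ge2k$. At $n=2k$ it equals $K_k$.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:cross} and \ref{thm:response}}\label{sec:proof}

In the bulk, the integral of Proposition \ref{prop:exact} lives on matrices $P$ of order $1/(n-x^2)$. To treat all $x$ at once, we put
\[\omega=(\nu-x^2)_++\sqrt\nu,\qquad\Sigma=\omega P.\]
On pairs $(U,\Sigma)$ with $\Sigma$ positive definite, define
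\begin{align*}
q&=\Tr\Sigma+\|U\|^2+\|\Sigma^{1/2}U\Sigma^{-1/2}\|^2,\\
d\mu&=\sqrt{\cG(U,\Sigma^{-1})}\,(\det\Sigma)^{(k-1)/2}\det(I+U\Sigma^{-1}U^T)^k\,d\Sigma\,dU,\\
\Phi_{n,x}&=\mathbf 1_{\{\Sigma<\omega I\}}\,\frac{e^\cX\,\cY}{\omega^{k^2}\det(I+U\Sigma^{-1}U^T)^k}.
\end{align*}
Neither $q$ nor $\mu$ depends on $n$ or $x$. Since $\cG$ has degree $k-1$ in its second argument, and $(\det P)^{(k-1)/2}dP$ has degree $k^2$, Proposition \ref{prop:exact} becomes
\begin{equation}\label{eq:scaled}
\rho_{n,k}(x)=K_k\,\omega^{(k-1)/2}\int\Phi_{n,x}\,d\mu.
\end{equation}
We also put
\[\eta=\max_a\frac{|y_a-\nu|}{\sqrt\nu},\qquad\Lambda=\mathbf 1_{\{x^2>\nu\}}\left(x^2-\nu-\nu\log\frac{x^2}\nu\right).\]
The following estimate is proved in Section \ref{sec:bound}.

\begin{lem}\label{lem:dom}
Fix $k\ge2$.
\begin{enumerate}
\item[(a)] For every $p>0$, the moment $\E\,\eta^p$ is bounded uniformly in $n\ge2k+2$.
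\item[(b)] There are $C,c>0$ such that $\Phi_{n,x}\le Ce^{-c(q+\Lambda)}$ for all $n\ge2k+2$ and all $x,U,\Sigma$.
\item[(c)] For every $c>0$, we have $\int e^{-cq}\,d\mu<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x=\sqrt n\,u$, so that $\omega/n\to(1-u^2)_+$. First suppose $|u|<1$, and fix $U$ and $\Sigma$. Then $P=O(1/n)$, and
\[\frac\nu2\log\det(I-P)+\frac{x^2}2\Tr P\to-\frac12\Tr\Sigma,\qquad x\Tr(PU)\to0,\qquad\|P^{1/2}U\|\to0.\]
Thus $\cX\to-q/2$. Also $D_1/\sqrt\omega\to U\Sigma^{-1/2}$. By Lemma \ref{lem:dom}(a), $(y_a-x^2)/\omega\to1$ in every $L^p$ with $p<\infty$. Hence
\[\omega^{-k^2}\cY\to\det(I+U\Sigma^{-1}U^T)^k,\]
and so $\Phi_{n,x}\to e^{-q/2}$. By parts (b) and (c) and dominated convergence,
\[n^{-(k-1)/2}\rho_{n,k}(\sqrt n\,u)\to(1-u^2)^{(k-1)/2}K_k\int e^{-q/2}\,d\mu.\]
The substitution $R=\Sigma^{-1}$, for which $d\Sigma=(\det R)^{-k-1}dR$, gives
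\begin{equation}\label{eq:ident}
K_ke^{-q/2}\,d\mu=\kappa_{k,k}\sqrt{\cG(U,R)}\;w(R;I+URU^T)\,dR\;\frac{e^{-\|U\|^2/2}\,dU}{(2\pi)^{k(k-1)/4}}.
\end{equation}
The total mass of this measure is $d_k$. It is finite by part (c). It is positive because $U,\dots,U^{k-1}$ are almost surely linearly independent.

For all $u$, equation \eqref{eq:scaled} and Lemma \ref{lem:dom} give
\begin{equation}\label{eq:envelope}
n^{-(k-1)/2}\rho_{n,k}(\sqrt n\,u)\le C(\omega/n)^{(k-1)/2}e^{-c\Lambda}.
\end{equation}
This tends to zero when $|u|\ge1$. Moreover $\omega\le2n$, and $\Lambda\ge u^2/8$ when $|u|\ge2$, by \eqref{eq:Lambda} below. So the convergence also holds in $L^1(\R)$, and integrating gives the formula for $\E\,\cN_{n,k}$. The values of $c_2$ and $c_3$ are computed in Lemma \ref{lem:values}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:response}]
We have $\zeta(U,P^{-1})=\sqrt\omega\,\zeta(U,\Sigma^{-1})$. So inserting $f$ multiplies the integrand of \eqref{eq:scaled} by a bounded factor, which for $|u|<1$ converges pointwise to $f(u,\sqrt{1-u^2}\,\zeta(U,\Sigma^{-1}))$. The first claim follows from dominated convergence, \eqref{eq:ident} and \eqref{eq:envelope}.

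For $k=2$, Lemma \ref{lem:law} shows that $\zeta=\sqrt\cG$ is distributed as $\chi_1/\chi_3$, a ratio of independent chi variables. Weighting by $\sqrt\cG$ turns this into a ratio of two independent $\chi_2$ variables. That ratio has a continuous law, and exceeds $s$ with probability $1/(1+s^2)$. As $c_2=1$, the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cross}]
The asymptotic statements are the case $k=2$ of Theorem \ref{thm:main}. For $n=3$ we use Lemma \ref{lem:KR}, where $\kappa_{3,2}=1$, the matrix $B_x$ is a scalar, and
\[\cG(U,P^{-1})=U_{12}^2\left(1+W_2^2/B_x^2\right).\]
The weight $e^{-x^2}$ is $\sqrt\pi$ times a centered Gaussian density of variance $1/2$. Thus
\[\E\,\cN_{3,2}=\sqrt2\;\E\left[|z|\sqrt{z^2+W_2^2}\right],\]
where $z$ is a centered Gaussian of variance $3/2$, independent of $W_2$. Write $z=\sqrt{3/2}\,r\cos\theta$ and $W_2=r\sin\theta$. Since $\E r^2=2$, the last expectation is
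\[\frac{2\sqrt3}\pi\int_0^1\sqrt{3-s^2}\,ds=\frac{\sqrt3}\pi\left(\sqrt2+3\arcsin\frac1{\sqrt3}\right).\qedhere\]
\end{proof}

\section{Uniform Bounds and the Proof of Lemma \ref{lem:dom}}\label{sec:bound}

In this section $C$ and $c$ denote positive constants that depend only on $k$ (and on $p$, where it appears). Put $h=(x^2-\nu)_+$. The inequality $s-\log(1+s)\ge s^2/(2+2s)$ for $s\ge0$ gives
\begin{equation}\label{eq:Lambda}
\Lambda\ge\tfrac14\min(h^2/\nu,\,h),\qquad\text{and hence}\qquad x^2\le C\nu(1+\Lambda).
\end{equation}
Outside the spectrum, the factor $e^\cX$ can be exponentially large, while $\cY$ is exponentially small. We have to show that the second effect wins. We begin with $\cX$.

\begin{lem}\label{lem:X}
For all $x$, $U$ and $0<P<I$, we have $\cX\le\frac{3k}4\Lambda-cq+C$.
\end{lem}

\begin{proof}
We interpolate between two bounds. The first has a sharp dependence on $\Lambda$, and the second provides decay in $q$. Write
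\[\mathcal E=\|U\|^2+\|U'\|^2-\|P^{1/2}(U+x)\|^2.\]

\emph{First bound.} Since $\|U+x\|^2=\|U\|^2+kx^2$, we have
\[\mathcal E=\|(I-P)^{1/2}(U+x)\|^2+\|U'\|^2-kx^2.\]
Let $\delta=\det(I-P)^{1/k}\in(0,1)$. The inequality $\|Z\|^2\ge k|\det Z|^{2/k}$ for $k$-by-$k$ matrices gives $\mathcal E\ge kx^2(\delta-1)$. Maximizing over $\delta$, we obtain
\begin{equation}\label{eq:b1}
\cX\le\frac k2\left(\nu\log\delta+x^2(1-\delta)\right)\le\frac k2\Lambda.
\end{equation}

\emph{Second bound.} Let $p_i$ be the eigenvalues of $P$, and let $v_{ij}$ be the entries of $U$ in an orthonormal eigenbasis of $P$. Then
\[\mathcal E=S+\sum_i\left(2v_{ii}^2-p_i(v_{ii}+x)^2\right),\qquad S=\sum_{i\ne j}v_{ij}^2\left(1-p_i+\frac{p_i}{p_j}\right).\]
Each coefficient in $S$ is at least $\max(1,p_i/p_j)$. As $U$ is nilpotent, $\Tr U^2=0$, and so
\[\sum_iv_{ii}^2=-\sum_{i\ne j}v_{ij}v_{ji}\le\sum_{i\ne j}v_{ij}^2\le S.\]
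It follows that $\|U\|^2+\|U'\|^2\le4S$. Splitting $S$ in halves gives
\[S\ge\tfrac18\left(\|U\|^2+\|U'\|^2\right)+\tfrac12\sum_iv_{ii}^2.\]
The minimum of $\frac52v^2-p(v+x)^2$ over $v$ is $-x^2g(p)$, where $g(p)=p/(1-2p/5)$. Therefore
\[\cX\le-\frac1{16}\left(\|U\|^2+\|U'\|^2\right)+\frac12\sum_i\left(\nu\log(1-p_i)+x^2g(p_i)\right).\]
For $0<p<1$ we have $p\le g(p)\le2p$. Comparing power series also gives $\log(1-p)+g(p)\le-p^2/10$. Hence
\begin{align*}
\nu\log(1-p)+x^2g(p)&\le-(\nu-x^2)_+\,p-\frac{\nu p^2}{20}+\left(2hp-\frac{\nu p^2}{20}\right)\\
&\le-\omega p+5+80\Lambda.
\end{align*}
Here we used $\sqrt\nu\,p-\nu p^2/20\le5$, the bound $2hp-\nu p^2/20\le\min(20h^2/\nu,2h)$, and \eqref{eq:Lambda}. Summing over $i$, we get
\begin{equation}\label{eq:b2}
\cX\le-\frac q{16}+3k+40k\Lambda.
\end{equation}
Averaging \eqref{eq:b1} and \eqref{eq:b2} with weights $159/160$ and $1/160$ proves the lemma.
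\end{proof}

\begin{lem}\label{lem:tail}
For every $p>0$, we have $\E\,\eta^p\le C$ and
\[\E\left[\mathbf 1_{\{\min_ay_a>x^2\}}(1+\eta)^p\right]\le Ce^{-\frac{7k}8\Lambda}.\]
\end{lem}

\begin{proof}
Let $\P_0$ be the law under which the $y_a$ are independent Gamma variables of shape $\nu+2$. We have
\[L_{n,k}\ge c\,((\nu+1)!)^k\nu^{k(k-1)},\qquad\Delta(y)^4\le(2\eta\sqrt\nu)^{2k(k-1)}.\]
So the density of \eqref{eq:y} with respect to $\P_0$ is at most $C\eta^{2k(k-1)}$. Under $\P_0$, each moment of $\eta$ is bounded uniformly in $\nu\ge1$. This proves the first claim, and the second when $x^2\le\nu$.

If $x^2>\nu$, Chernoff's bound with parameter $1-\nu/x^2$, together with \eqref{eq:Lambda}, gives
\[\P_0(y_1>x^2)\le(x^2/\nu)^2e^{-\Lambda}\le C(1+\Lambda)^2e^{-\Lambda}.\]
The second claim now follows from independence and H\"older's inequality with exponents $16/15$ and $16$.
\end{proof}

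\begin{proof}[Proof of Lemma \ref{lem:dom}]
Part (a) is contained in Lemma \ref{lem:tail}. For the other parts, let $\tau_i$ and $\sigma_i$ be the ordered singular values of $U\Sigma^{-1/2}$ and $D_1$, and let $p_*$ be the largest eigenvalue of $P$. By \eqref{eq:D1} and Weyl's inequalities,
\begin{equation}\label{eq:sv}
(1-p_*)\sqrt\omega\,\tau_i-|x|\sqrt{p_*}\le\sigma_i\le\sqrt\omega\,\tau_i+|x|\sqrt{p_*}.
\end{equation}
Note also that $\det(I+U\Sigma^{-1}U^T)=\prod_i(1+\tau_i^2)$.

\textbf{Part (b).} We have $p_*\le q/\omega$ and $\nu\le\omega^2$. So \eqref{eq:Lambda} gives $x^2p_*\le C\omega(1+\Lambda)q$. We also have $y_a-x^2\le\omega(1+\eta)$. By \eqref{eq:sv}, each of the $k^2$ factors in \eqref{eq:Y} satisfies
\[0<y_a-x^2+\sigma_i^2\le C\omega(1+\tau_i^2)(1+\eta)(1+\Lambda)(1+q)\]
on the event $\min_ay_a>x^2$. Lemma \ref{lem:tail} then yields
\[\frac{\cY}{\omega^{k^2}\det(I+U\Sigma^{-1}U^T)^k}\le C(1+\Lambda)^{k^2}(1+q)^{k^2}e^{-\frac{7k}8\Lambda}.\]
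Multiplying by the bound of Lemma \ref{lem:X} proves (b).

\textbf{Part (c).} The density of $\mu$ is singular where $\det\Sigma=0$. Rather than estimate it there directly, we use the finiteness of the count for one value of $n$.

Take $n=2k+2$, so that $\nu=1$. As $\E\,\cN_{n,k}<\infty$, there is $x\in[-1,1]$ with $\rho_{n,k}(x)<\infty$. For this $x$ we have $1\le\omega\le2$. On the set $\{q\le1/4\}$ we have $p_*\le1/4$, so that $\cX\ge-C$, and \eqref{eq:sv} gives $\sigma_i\ge\frac34\tau_i-\frac12$. Restricting \eqref{eq:Y} to the event $\min_ay_a>3$, we find
\[\cY\ge c\prod_i(2+\sigma_i^2)^k\ge c\prod_i(1+\tau_i^2)^k.\]
Thus $\Phi_{n,x}\ge c$ on $\{q\le1/4\}$, and \eqref{eq:scaled} shows that $\mu(q\le1/4)<\infty$.

Under the dilation $(U,\Sigma)\mapsto(\lambda U,\lambda^2\Sigma)$, the function $q$ is multiplied by $\lambda^2$, and the measure $\mu$ by a fixed positive power of $\lambda$. Hence $\mu(q\le t)$ is a finite multiple of a power of $t$, which proves (c).
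\end{proof}

\appendix

\section{The Limit Law and the Constants}\label{sec:const}

For a positive definite $k$-by-$k$ matrix $R$, let $R^{(j)}$ be the principal block with indices $j,\dots,k$. Put $r_j=\det R^{(j)}/\det R^{(j+1)}$, so that $r_k=R_{kk}$. Define $\Psi^{(j)}$ and $\psi_j$ from $\Psi$ in the same way.

\begin{lem}\label{lem:law}
For every strictly upper triangular $U$, the function \eqref{eq:law} is a probability density. Let $\Psi=I+URU^T$. Then $\psi_j$ is a function of $U$ and $R^{(j+1)}$, and conditionally on these, $r_j$ is distributed as $\psi_j/\chi^2_{2k-j+1}$.
\end{lem}

\begin{proof}
First let $\Psi$ be fixed. By the standard properties of Wishart matrices \cite[Section 3.2]{Muirhead}, under $w(\,\cdot\,;\Psi)$ the block $R^{(j)}$ is inverse Wishart with $2k-j+1$ degrees of freedom and scale $\Psi^{(j)}$. Moreover $r_j$ is independent of $R^{(j+1)}$, with the law of $\psi_j/\chi^2_{2k-j+1}$. Thus
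\[w(R;\Psi)=\prod_{j=1}^kw_j\big(R^{(j)}\,\big|\,R^{(j+1)};\Psi^{(j)}\big),\]
where $w_j$ is the conditional density of the first row of $R^{(j)}$.

Now substitute $\Psi=I+URU^T$. As $U$ is strictly upper triangular, $\Psi^{(j)}$ depends only on $U$ and $R^{(j+1)}$. So the factors remain conditional probability densities, and we may integrate them out in the order $j=1,\dots,k$.
\end{proof}

\begin{lem}\label{lem:values}
We have $d_2=2/\pi$ and $d_3=\frac98\sqrt{2/\pi}$. Consequently $c_2=1$ and $c_3=3/\sqrt{2\pi}$.
\end{lem}

\begin{proof}
Note that $\kappa_{2,2}=1$ and $\kappa_{3,3}=3/2$, and that $\psi_k=1$. For $k=2$ we have $\cG=U_{12}^2r_2$ with $r_2=1/\chi_3^2$. So $d_2=\E\chi_1\,\E\chi_3^{-1}=2/\pi$.

For $k=3$, put $a=U_{12}$ and $b=U_{23}$. Write $R=LL^T$ with $L$ upper triangular, so that $L_{jj}^2=r_j$. Then $\cG$ is the Gram determinant of $UL$ and $U^2L$. The only non-zero entry of $U^2L$ is $abL_{33}$, in position $(1,3)$. The entries of $UL$ outside that position are $aL_{22}$, $bL_{33}$ and zeros. Hence
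\[\cG=a^2b^2r_3\,(a^2r_2+b^2r_3).\]
Since $\Psi^{(2)}=\diag(1+b^2r_3,1)$, Lemma \ref{lem:law} gives $r_3=1/\chi_4^2$ and $r_2=(1+b^2r_3)/\chi_5^2$, where $a,b,\chi_4,\chi_5$ are independent. The variables
\[s=\frac{\chi_5^2}{\chi_5^2+a^2},\qquad t=\frac{\chi_4^2}{\chi_4^2+b^2},\qquad\chi_6^2=\chi_5^2+a^2\]
are then independent, with $s\sim\mathrm{Beta}(\frac52,\frac12)$ and $t\sim\mathrm{Beta}(2,\frac12)$. In these variables,
\[\cG=\chi_6^2\,\frac{(1-s)(1-t)(1-st)}{st^2}.\]
Therefore
\[\E\sqrt\cG=\frac{\E\chi_6}{\mathrm B(\frac52,\frac12)\mathrm B(2,\frac12)}\int_0^1\!\!\int_0^1s\sqrt{1-st}\,dt\,ds=\frac{15\sqrt{2\pi}}{16}\cdot\frac2\pi\cdot\frac25=\frac34\sqrt{\frac2\pi}.\]
This gives $d_3$. Finally, $c_2=\frac\pi2d_2$ and $c_3=\frac43d_3$.
\end{proof}

\end{document}
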